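\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}
\usepackage[round]{natbib}

\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{The Silent Bandit: Adversarial Multi-player Bandits\\ without Communication Have Minimax Regret $\widetilde\Theta(T^{5/8})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $N\ge2$ players share $M>N$ arms for $T$ turns, that the rewards of the arms change arbitrarily over time, and that players who pick the same arm collide and earn nothing. Known algorithms with regret near $\sqrt T$ for this problem use the collisions to send messages. We determine what can be achieved when no message of any kind can be sent, either because collisions cannot be detected or because they are forbidden. With shared randomness, the minimax regret is $T^{5/8}$, up to factors polynomial in $M$ and $\log T$. Our algorithm is max-min fair and withstands an adaptive adversary: with high probability there is not a single collision, and every player earns an equal share of the best allocation in hindsight, up to $\widetilde O(T^{5/8})$. The matching lower bound holds already for the sum of rewards, against an oblivious adversary whose best arms never change. Hence communication, which is known to be unnecessary for regret near $\sqrt T$ with stationary rewards, is necessary without stationarity.
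\end{abstract}

\section{Introduction}

For a single bandit player, the worst-case regret is of order $\sqrt T$, up to logarithms, whether the rewards are stationary or chosen by an adversary \citep{auer}. In multi-player bandits, several players learn over the same arms and lose their rewards when they collide. The model describes devices that share channels, servers or other resources with no controller and no link between them \citep{survey}. How much do the players lose by being unable to communicate?

Much of the literature avoids this loss by turning collisions into a communication channel. \citet{sic} showed that deliberate collisions can carry enough bits to imitate a central controller, and this remains possible when a collision looks like a zero reward \citep{huang}. For adversarial rewards, \citet{alatur} obtained regret $\widetilde O(T^{2/3})$ with observed collisions, and \citet{blps} obtained $\widetilde O(\sqrt T)$ for two players. The latter work asked for lower bounds, and conjectured that $T^{2/3}$ is unavoidable without collision information or shared randomness. \citet{gan} recently refuted this conjecture with an $\widetilde O(\sqrt T)$ algorithm for any number of players, again by coding messages into collisions. These results show that the players can build a channel. They leave open what can be learned without one.

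For stationary rewards the answer is known. Using shared randomness, \citet{bb} for two players and three arms, and \citet{bbs} in general, achieved regret $\widetilde O(\sqrt T)$ with no collisions at all. \citet{ls} characterized the gap-dependent rates without communication. These rates are worse than the centralized ones, but the minimax rate is not. For adversarial rewards, \citet{blps} remarked that coupled copies of Exp3 give sublinear regret, and suggested that $T^{4/5}$ is attainable with shared randomness. We are not aware of an earlier collision-free algorithm with sublinear regret for this case, or of a lower bound with an exponent above $1/2$.

The total reward is not the only concern. \citet{fair} introduced max-min fairness to multi-player bandits, so that no player is starved. They obtained near-logarithmic regret for stationary, player-dependent rewards, and \citet{leshem} made the dependence on the number of players polynomial. In both works the players agree on an allocation by signaling through collisions. \citet{fair} asked for better distributed matching procedures that need no communication. We keep their objective, drop stationarity, and remove the signaling altogether. This forces the expected rewards to be common to the players, as explained in Section \ref{sec:problem}.

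The main difficulty is that silent players hold different estimates, so any threshold they use may fall between their estimates. With stationary rewards, a player who is near a threshold can sample more and sharpen her estimate. With changing rewards she cannot, since the rewards that she did not sample are gone. We show that this difference changes the exponent of the regret.

In this work we prove that the minimax regret without communication is $\widetilde\Theta(T^{5/8})$ for every $2\le N<M$. The rate is the same for max-min fairness and for the sum of rewards, for oblivious and for adaptive adversaries, and for undetectable and for forbidden collisions. The upper bound rests on a matching procedure that lets each player sample \emph{exactly} from her own distribution over the arms, and yet never meet another player. The lower bound combines the topological obstruction of \citet{bb} and \citet{ls} with a multi-scale perturbation in the spirit of \citet{dekel}. Its new ingredient is an integration by parts which shows that the players cannot agree by sampling heavily only on rare occasions.

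\subsection{Outline}

Section \ref{sec:problem} defines the game and states the lower bound. Section \ref{sec:alg} describes the algorithm and states the upper bound, whose proof is completed in Section \ref{sec:proof}. Section \ref{sec:est} shows that the estimates of the players stay close, and Section \ref{sec:match} turns close estimates into a matching. The lower bound is proved in Section \ref{sec:lower}, and Section \ref{sec:conc} lists the questions that remain.

\section{Problem Formulation}\label{sec:problem}

There are $N$ players and $M$ arms, with $2\le N<M$, and $T\ge2$ turns. Each player knows $N,M,T$ and her own index. In every turn the players have fresh shared randomness and fresh private randomness. Logarithms are natural, and $C$ denotes absolute constants that may change between occurrences.

Before turn $t$, the environment chooses a distribution for the rewards $r_{n,i}(t)\in[0,1]$, under which $r_{n,i}(t)$ has the same mean $\mu_i(t)$ for every player $n$. This choice may depend on everything that happened before turn $t$. Given that history, the rewards are independent of the randomness that the players use in turn $t$. The environment is \emph{oblivious} if its choices are fixed in advance. The usual adversarial model is the case $r_{n,i}(t)=\mu_i(t)$. Player $n$ picks an arm $a_n(t)$ and earns
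\[
\upsilon_n(t)=r_{n,a_n(t)}(t)\,\one\{a_m(t)\ne a_n(t)\text{ for all }m\ne n\}.
\]

We treat both of the standard ways to rule out communication.
\begin{enumerate}
\item \textbf{Undetectable collisions} \citep{ls}. Player $n$ observes only $r_{n,a_n(t)}(t)$, whether or not she collided.
\item \textbf{Forbidden collisions} \citep{bbs}. Player $n$ observes $\upsilon_n(t)$ and whether she collided. However, in every environment, the probability that a collision ever occurs must be at most $1/T$.
\end{enumerate}

\begin{defn}
Let $\gamma^*=\frac1N\max_{|S|=N}\sum_{t=1}^T\sum_{i\in S}\mu_i(t)$. The max-min regret and the sum regret are
\[
R(T)=\gamma^*-\min_n\sum_{t=1}^T\upsilon_n(t),\qquad
R_\Sigma(T)=N\gamma^*-\sum_{n=1}^N\sum_{t=1}^T\upsilon_n(t).
\]
\end{defn}

The number $\gamma^*$ is the max-min value of the best fixed lottery over allocations. It is attained by sharing the best $N$ arms equally, and it is at least the max-min value of any fixed matching. Since $R_\Sigma(T)\le NR(T)$, we bound $R(T)$ from above and $R_\Sigma(T)$ from below.

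Neither the common means nor the shared randomness can be dropped. Suppose that player 1 has rewards $(1,1,0)$ and player 2 has either $(1,0,0)$ or $(0,1,0)$. In both cases each player could earn $T$. Without communication, player 1 behaves the same way in the two cases, so in one of them the expected total reward is at most $3T/2$. Without shared randomness, an adaptive adversary forces linear regret already for two players and three arms \citep{blps}.

Our first result shows that silent players cannot approach the centralized rate.

\begin{thm}[Lower Bound]\label{thm:lower}
There are absolute constants $c_0>0$ and $T_0$ such that the following holds for all $2\le N<M$ and $T\ge T_0$, with $\bar R=c_0T^{5/8}/\log^{9/8}T$.
\begin{enumerate}
\item[(a)] With undetectable collisions, every algorithm has $\E R_\Sigma(T)\ge\bar R$ in some oblivious environment with independent Bernoulli rewards, in which the same $N$ arms are optimal in every turn.
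\item[(b)] Suppose that collisions are observed, and that an algorithm collides with probability at most $p_{\rm c}$ on every fixed sequence of rewards in $\{0,1\}^{M\times T}$. Then $\E R_\Sigma(T)\ge\bar R-p_{\rm c}NT$ on some such sequence.
\end{enumerate}
In particular, the worst-case value of $\E R(T)$ is at least $\bar R/N-1$ in both models.
\end{thm}

\section{Silent Bandit Algorithm}\label{sec:alg}

Every player runs her own learner on her own observations. Each turn has three steps.
\begin{enumerate}
\item \textbf{Estimation Step.} The player estimates the cumulative reward of each arm. She also computes a temperature $\tau$, which grows when an arm that was far behind, and so was rarely sampled, catches up.
\item \textbf{Allocation Step.} She computes a fractional allocation $x$ whose entries approach $0$ and $1$ only at a harmonic rate, as with log-barrier methods \citep{foster}. She mixes it with an allocation $w$ that competes with switching sequences of arms \citep{hw}. When an arm catches up, $w$ beats every fixed set of arms, and this gain pays for the higher temperature.
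\item \textbf{Matching Step.} She uses the shared randomness to draw an arm from exactly this mixture, while avoiding all other players.
\end{enumerate}

Let $\Lambda=K_0M\log T$, where $K_0$ is a sufficiently large absolute constant. The constants $C$ in the analysis do not depend on $K_0$. If $T^{3/8}<\Lambda^8$, player $n$ always plays arm $n$. Otherwise, which we assume throughout the analysis of the algorithm, set
\[
B=\Lambda^6T^{5/8},\qquad \delta=\Lambda^{-5}T^{-1/8},\qquad \varepsilon=\Lambda^{-5},\qquad \alpha=\frac1{2N},\qquad D=2^LB,
\]
where $L$ is the integer for which $\frac12\Lambda^4T^{7/8}<D\le\Lambda^4T^{7/8}$. Then $2\le L\le\log T$ and
\begin{equation}\label{eq:par}
\delta\le\Lambda^{-7},\qquad \delta\sqrt{D/B}\le\frac{\varepsilon}{\Lambda},\qquad \frac\delta D\le\frac{\varepsilon}{4T},\qquad \sqrt{3BT}\le\min\{T,D/2\}.
\end{equation}

A \emph{state} is a pair $(z,\tau)$ with $z\in[0,2T]^M$ and $B\le\tau\le\sqrt{3BT}$. Write $z_{(k)}$ for the $k$-th largest entry of $z$. The centered value, deficit and surplus of arm $i$ are
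\[
c_i=z_i-z_{(N)},\qquad d_i=(z_{(N)}-z_i)_+,\qquad s_i=(z_i-z_{(N+1)})_+ .
\]
Let $\mathcal X=\{x\in[0,1]^M:\sum_ix_i=N\}$. Define $g(v)=1/(2-v)$ for $v\le0$ and $g(v)=1-1/(2+v)$ for $v\ge0$, so that $g'(v)=(2+|v|)^{-2}$. The \emph{allocation} of a state is the vector
\begin{equation}\label{eq:x}
x_i=g\big((z_i-\lambda)/\tau\big),
\end{equation}
where $\lambda$ is the unique number for which $x\in\mathcal X$. A \emph{schedule} is a sequence $S(1),\dots,S(T)$ of sets of $N$ arms that changes at most twice.

\begin{algorithm}[t]
\caption{Silent Bandit Algorithm (run by each player)}\label{alg}
\textbf{For each turn $t=1,\dots,T$:}
\begin{enumerate}
\item \textbf{Estimation Step.} Let $z_i(t)=\min\{2T,\sum_{u<t}\hat r_i(u)\}$, with deficits $d_i(t)$, and let
\[
\rho_i(t)=\max_{u\le t}\sqrt{1+d_i(u)/B},\qquad
\tau(t)=B\max_{u\le t}\max_i\frac{\rho_i(u)^2}{\rho_i(u)+d_i(u)/B}.
\]
\item \textbf{Allocation Step.}
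\begin{enumerate}
\item Let $x(t)$ be the allocation of the state $(z(t),\tau(t))$.
\item Give each schedule a probability proportional to $\exp\big(\frac1B\sum_{u<t}\sum_{i\in S(u)}\hat r_i(u)\big)$, and let $w_i(t)$ be the probability that $i\in S(t)$.
\item Let $p(t)=\big((1-\alpha)x(t)+\alpha w(t)\big)/N$.
\end{enumerate}
\item \textbf{Matching Step.} Draw an arm $a$ with law $p(t)$ by the procedure of Section \ref{sec:match}. Play it and observe $r$. Set $\hat r_i(t)=\one\{i=a\}\,r/p_i(t)$ for every arm $i$.
\end{enumerate}
\end{algorithm}

The method is given in Algorithm \ref{alg}. The formulas of its first step are also used for $t=T+1$. Note that $(z(t),\tau(t))$ is always a state, since $1\le\rho_i(t)\le\sqrt{3T/B}$ and some arm has zero deficit.

\begin{thm}[Main Theorem]\label{thm:main}
Let all players follow the Silent Bandit Algorithm. In every environment, and whatever feedback a collision produces, with probability at least $1-1/T$ there is no collision in any turn and
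\[
R(T)\le10\Lambda^8T^{5/8}=O\big((M\log T)^8\,T^{5/8}\big).
\]
\end{thm}

Theorems \ref{thm:lower} and \ref{thm:main} together give the minimax rate in both models. Here is an informal account of the exponent. With a regret budget $B$, an arm that trails by $D$ can be sampled at rate about $B/D$, so its cumulative reward is known to within $\sqrt{TD/B}$. The price of disagreeing about a random threshold at this depth is comparable to that error, so it is affordable only for $D\lesssim B^3/T$. Decisions that must hold beyond this depth can use only the leading arms, which are known to within $\sqrt T$. A threshold for them, spread over a range $D$, is ambiguous with probability $\sqrt T/D$, and may then cost $T$. The condition $T^{3/2}/D\lesssim B$ gives $B\gtrsim T^{5/8}$.

\section{Estimation and Allocation Steps}\label{sec:est}

The players cannot agree accurately on arms that are far behind. The following definition describes the agreement that they do have. Primes always refer to a second player.

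\begin{defn}\label{def:close}
Two states are \emph{close} if, with $\underline\tau=\min\{\tau,\tau'\}$,
\[
|\tau-\tau'|\le\delta\underline\tau
\qquad\text{and}\qquad
|c_i-c_i'|\le\delta\Big(\underline\tau+\sqrt{\underline\tau\min\{d_i,d_i'\}}\Big)\quad\text{for all }i.
\]
\end{defn}

\begin{lem}[Allocation]\label{lem:alloc}
For every state, $z_{(N+1)}-M\tau\le\lambda\le z_{(N)}+M\tau$, and
\begin{equation}\label{eq:tails}
x_i\ge\frac1{M+2+d_i/\tau},\qquad 1-x_i\ge\frac1{M+2+s_i/\tau}.
\end{equation}
The allocations of close states satisfy $\|x-x'\|_1\le\varepsilon/4$.
\end{lem}

\begin{proof}
If $\lambda>z_{(N)}+M\tau$, then all but $N-1$ entries of $x$ are below $1/(M+2)$, so $\sum_ix_i<N$. If $\lambda<z_{(N+1)}-M\tau$, then $N+1$ entries exceed $1-1/(M+2)$, so $\sum_ix_i>N$. This proves the bounds on $\lambda$, and \eqref{eq:tails} follows since $g$ is increasing.

For close states let $v=c/\tau$ and $v'=c'/\tau'$. Definition \ref{def:close} gives $|v_i-v_i'|\le3\delta(1+|v_i|)$. Write $x_i=g(v_i-\nu)$, where $\nu\le M$. If $\nu<0$, each of the top $N$ arms has $1-x_i\le1/(2+|\nu|)$, and therefore each other arm has $x_i\le N/(2+|\nu|)$. Since $\min\{x_i,1-x_i\}=1/(2+|v_i-\nu|)$, we get
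\[
|\nu|\le M(2+|v_i-\nu|)\quad\text{for all }i.
\]
This also holds if $0\le\nu\le M$. Hence $|v_i-v_i'|\le6M\delta(2+|v_i-\nu|)$, and the formula for $g'$ gives $\sum_i|g(v_i'-\nu)-x_i|\le CM^2\delta$. Adjusting $\nu$ to restore the sum $N$ moves all entries in the same direction, by a total of at most $CM^2\delta$. Thus $\|x-x'\|_1\le CM^2\delta\le\varepsilon/4$.
\end{proof}

By \eqref{eq:tails}, the sampling probabilities always satisfy
\begin{equation}\label{eq:p}
1/p_i(t)\le2N/x_i(t)\le4M^2\rho_i(t)^2.
\end{equation}
The next lemma uses the fact that, given the past, a player's arm has law $p(t)$. This is Lemma \ref{lem:exact} below, which holds for every state and does not rely on any agreement between the players.

\begin{lem}[Estimation Error Probability]\label{lem:est}
Let $\delta_0=\delta/100$. With undetectable collisions, the following event $\mathcal G$ has probability at least $1-1/T$: for every player, every arm $i$ and every $t\le T+1$,
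\[
\Big|\sum_{u<t}\big(\hat r_i(u)-\mu_i(u)\big)\Big|\le\delta_0B\rho_i(t).
\]
On $\mathcal G$, the cap $2T$ in the definition of $z(t)$ has no effect.
\end{lem}

\begin{proof}
We use the inequality of \citet{freedman}: a martingale that starts at zero, with increments bounded by $b$ and total conditional variance at most $v$, ever reaches absolute value $y$ with probability at most $2\exp(-y^2/(2v+2by/3))$.

Fix a player, an arm $i$, and a power of two $V\in[1,6T/B]$. The variables $(\hat r_i(u)-\mu_i(u))\one\{\rho_i(u)^2\le V\}$ are martingale differences. By \eqref{eq:p}, their absolute values and conditional variances are at most $4M^2V$. Take $y=\Lambda\sqrt{VT}/200\le T$. All partial sums are at most $y$ in absolute value, except with probability
\[
2\exp\big(-y^2/(11M^2VT)\big)\le2\exp(-K_0^2\log^2T/C)\le T^{-2}.
\]
There are at most $T$ choices of the player, the arm and $V$. For a given $t$, use $V\in[\rho_i(t)^2,2\rho_i(t)^2)$. Since $\rho_i$ is nondecreasing and $\delta B=\Lambda\sqrt T$, the bound follows. Finally, $\delta_0B\rho_i(t)\le\sqrt{3BT}\le T$, so no sum of estimates exceeds $2T$.
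\end{proof}

\begin{lem}[Agreement]\label{lem:agree}
On $\mathcal G$, the states of any two players are close in every turn.
\end{lem}

\begin{proof}
Measure $z,c,d$ and $\tau$ in units of $B$; Definition \ref{def:close} is invariant under this scaling. Fix $t$ and let $\kappa=\max\{\tau(t),\tau'(t)\}\ge1$. All displayed inequalities below hold at every time $u\le t$. Both players have $\rho_i^2\le\kappa(\rho_i+d_i)$, and so
\begin{equation}\label{eq:rho}
\rho_i\le\kappa+\sqrt{\kappa d_i}\le\tfrac32\kappa+\tfrac12d_i .
\end{equation}
On $\mathcal G$ we have $|z_i-z_i'|\le\delta_0(\rho_i+\rho_i')$. By counting, some arm has $z_i\ge z_{(N)}$ and $z_i'\le z'_{(N)}$. For this arm,
\[
z_{(N)}-z'_{(N)}+d_i'\le z_i-z_i'\le\delta_0\big(3\kappa+d_i'/2\big).
\]
Together with the symmetric argument, this gives $|z_{(N)}-z'_{(N)}|\le3\delta_0\kappa$. Hence every arm satisfies
\[
|d_i-d_i'|\le|c_i-c_i'|\le\delta_0(3\kappa+\rho_i+\rho_i').
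\]
The right side is nondecreasing in $u$, so it also bounds the difference of the running maxima of $d_i$ and $d_i'$, which is $|\rho_i^2-\rho_i'^2|$. Dividing by $\rho_i+\rho_i'\ge2$ gives $|\rho_i-\rho_i'|\le3\delta_0\kappa$. Therefore
\begin{equation}\label{eq:cc}
|c_i-c_i'|\le\delta_0\big(4\kappa+2\min\{\rho_i,\rho_i'\}\big)\le\delta_0\Big(6\kappa+2\sqrt{\kappa\min\{d_i,d_i'\}}\Big).
\end{equation}

It remains to compare the temperatures. Say $\kappa=\tau(t)$, and take the arm and time that attain the maximum defining $\tau(t)$. There $\rho_i\ge\kappa$, so $|\rho_i'-\rho_i|\le3\delta_0\rho_i$, and $d_i'\le d_i+6\delta_0\rho_i$ by \eqref{eq:cc}. Thus
\[
\tau'(t)\ge\frac{(1-3\delta_0)^2}{1+9\delta_0}\,\kappa\ge(1-15\delta_0)\kappa .
\]
This and \eqref{eq:cc} imply both conditions of Definition \ref{def:close}.
\end{proof}

\section{Matching Step}\label{sec:match}

This section concerns a single turn. A player has a state $(z,\tau)$ with allocation $x$, and a vector $w\in\mathcal X$. She builds a ladder of matchings, from a precise one at the bottom to a fixed one at the top, and climbs higher the nearer she is to a random threshold. The use of compatible neighboring matchings, protected by widening margins, is due to \citet{bbs}. We add two ingredients. The first is a stretch of the ladder that is safe even when the players disagree about the trailing arms. The second is a correction that makes the law of each player's arm exact, since an adversary could exploit even a small bias.

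\subsection{The procedure}

A \emph{matching} is an injective map $\pi$ from the \emph{seats} $\{1,\dots,N\}$ to the arms. Two matchings are \emph{compatible} if $\pi(k)\ne\pi'(k')$ whenever $k\ne k'$. For a set $S$ of $N$ arms, let $\pi[S]$ be the matching onto $S$ that keeps every seat whose arm is in $S$ and fills the other seats in index order. It is compatible with $\pi$.

We use \emph{systematic sampling} \citep{madow}. Given numbers $y_i\in[0,1]$ with integer sum $N'$, divide $[0,N')$ into half-open intervals of lengths $y_i$, in index order. For $\theta\in[0,1)$, the $k$-th selected arm is the one whose interval contains $\theta+k-1$. The $N'$ selected arms are distinct, and for uniform $\theta$, arm $i$ is selected with probability $y_i$. The \emph{margin} of the sample is the distance, modulo $1$, from $\theta$ to the nearest endpoint of an interval.

Define
\[
L^*=L+1+\lceil20M^2\log T\rceil,\qquad J=L^*+2N\le CM^2\log T,
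\]
and let $D_\ell=\max\{\tau,2^\ell B\}$ for $0\le\ell\le L$. Thus $D_0=\tau$ and $D_L=D$. The shared randomness consists of independent uniform variables $\theta,\theta_0,\dots,\theta_L\in[0,1)$, a uniform cyclic shift that assigns the players to the seats, and a uniformly chosen player, called the \emph{explorer}.

\paragraph{The ladder.} The player constructs matchings $\pi_0,\dots,\pi_J$ as follows.
\begin{enumerate}
\item Let $A=\{i:c_i/D>1+\theta\}$ and $N'=N-|A|\ge1$. The margin of $A$ is $\min_i|(c_i)_+/D-1-\theta|$.

\item For $L\le\ell\le L^*$, let $\beta_\ell=(L^*-\ell)/(10M^2)$, and for $i\notin A$ let
\begin{equation}\label{eq:y}
b_i=\exp\big(-\beta_\ell\min\{d_i/D,1\}\big),\qquad W=\sum_{j\notin A}b_j,\qquad y_i=\frac{N'b_i}{W}.
\end{equation}
There are more than $N'$ such arms, and at least $N'$ of them have $b_i=1$. So $W>N'$ and $y_i\le b_i\le1$. The matching $\pi_\ell$ puts $A$ on the first $|A|$ seats in index order. On seat $|A|+k$ it puts the $k$-th arm selected from $y$ with $\theta_L$. The margin of $\pi_L$ is the margin of its sample.

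\item From $\pi_{L^*}$, reach the identity matching $\pi_J$ in $2N$ steps. For $k=1,\dots,N$, first move any other seat that holds arm $k$ to the lowest unused arm, and then move seat $k$ to arm $k$. A step with nothing to move repeats the matching. Consecutive matchings are compatible.

\item Let $S_0$ be the set selected from $x$ with $\theta_0$, with the margin of that sample. For $1\le\ell<L$, let $S_\ell$ contain all arms with $c_i/D_\ell>1+\theta_\ell$, completed to $N$ arms by the lowest-index arms with $|c_i|/D_\ell\le1+\theta_\ell$. Its margin is $\min_i\big|\min\{|c_i|/D_\ell,3\}-1-\theta_\ell\big|$. For $\ell=L-1,\dots,0$, let $\pi_\ell=\pi_{\ell+1}[S_\ell]$.
\end{enumerate}

\paragraph{The level.} We call $S_0,\dots,S_{L-1},\pi_L$ and $A$ the \emph{decisions}, and index them by $0,\dots,L-1,L$ and $J-1$, respectively. Their tolerances are
\[
e_j=\varepsilon\tau/D_j\quad(0\le j\le L),\qquad e_{J-1}=\varepsilon\tau/T .
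\]
Let $m_j$ be the margin of decision $j$ divided by $e_j$, and put $m_j=\infty$ for $L<j<J-1$. The player's \emph{level} is the smallest $\ell\in\{0,\dots,J\}$ such that
\begin{equation}\label{eq:level}
m_j\ge j-\ell+2\qquad\text{for all }\ell\le j<J.
\end{equation}
She is \emph{sure} if $m_j\ge j+3$ for all $0\le j<J$.

\paragraph{The action.} A player of level $\ell$ plays the arm on her seat in the following matching:
\begin{itemize}
\item $\pi_\ell$, if she is not the explorer;
\item $\pi_{\max\{\ell,1\}}$, if she is the explorer and is not sure;
\item $\pi_0[S]$, if she is the explorer and is sure. Here $S$ is drawn privately, by systematic sampling from the vector $\tilde x$ defined in \eqref{eq:xt} below.
\end{itemize}

\subsection{Analysis}

\begin{lem}[No Collisions]\label{lem:safe}
Two players with close states play different arms, for every value of the shared and private randomness.
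\end{lem}

\begin{proof}
\emph{Stability of the decisions.} We first show that the numbers which decision $j$ compares with its random thresholds differ between the two players by at most $e_j/4$. For $j=L$ we assume here that $A=A'$.

For $j=0$ this is Lemma \ref{lem:alloc}. For $j=J-1$, closeness gives $|(c_i)_+-(c_i')_+|\le\delta\tau$, and $\delta\tau/D\le e_{J-1}/4$ by \eqref{eq:par}. For the other decisions, note that after truncation to $[-3D,3D]$, the numbers $c_i$ and $c_i'$ differ by at most
\begin{equation}\label{eq:trunc}
\delta\big(\tau+\sqrt{3\tau D}\big)\le3\delta\tau\sqrt{D/B}\le3\varepsilon\tau/\Lambda .
\end{equation}
Let $1\le j<L$. The ratios $c_i/D_j$ and $c_i'/D_j$, truncated to $[-3,3]$, differ by at most $3e_j/\Lambda$. If $D_j'\ne D_j$, then $D_j\le2\tau$, and replacing $D_j$ by $D_j'$ adds at most $6\delta\le e_j/8$. The total is at most $e_j/4$. For $j=L$, \eqref{eq:trunc} and $\beta_L\le3\log T$ give
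\begin{equation}\label{eq:logb}
|\log b_i-\log b_i'|\le9e_L/(K_0M).
\end{equation}
Any two vectors of the form \eqref{eq:y} with the same $A$ satisfy
\begin{equation}\label{eq:norm}
\|y-y'\|_1\le2(N'/W)\|b-b'\|_1 .
\end{equation}
So the endpoints of the intervals differ by at most $18e_L/K_0\le e_L/4$, as required.

Since $e_j/e_j'\ge1-2\delta$ and $\delta(J+2)\le1/4$, we obtain the following for $2\le k\le J+2$:
\begin{equation}\label{eq:stab}
\text{if }m_j\ge k\text{, then decision $j$ is the same for both players, and }m_j'\ge k-1.
\end{equation}

\emph{Compatibility.} Let the levels be $\ell\le\ell'$. We claim that $\pi_\ell$ and $\pi'_{\ell'}$ are compatible. If $\ell=J$, both are the identity. Otherwise $m_{J-1}\ge2$, so $A=A'$. Then \eqref{eq:stab} applies to all decisions and shows that $\ell'\le\ell+1$. There are three cases.

If $\ell\ge L^*$, the two ladders coincide from $L^*$ upwards, because $\beta_{L^*}=0$. If $\ell<L$, the decisions $\ell,\dots,L$ agree by \eqref{eq:stab}, so the ladders coincide from $\ell$ to $L$. In both cases the claim follows from the compatibility of consecutive matchings.

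Now let $L\le\ell<L^*$. Let $b,y$ belong to the first player at level $\ell$, and $b',y'$ to the second at level $\ell'$. The bound \eqref{eq:logb} holds at each fixed level in this range, and changing the level adds at most $1/(10M^2)$. So $|\log b_i-\log b_i'|\le\zeta$, where $\zeta=1/(5M^2)$. We show that
\begin{equation}\label{eq:bb}
\|b-b'\|_1\le2M\zeta(W-N').
\end{equation}
This is immediate if $W-N'\ge1/2$. Otherwise, exactly $N'$ arms have $b_i=1$, and the others have total weight $W-N'<1/2$. Those others have $b_i'<1$. At least $N'$ arms have $b_i'=1$, so they are the same $N'$ arms. Hence $\|b-b'\|_1\le2\zeta(W-N')$, which proves \eqref{eq:bb}. By \eqref{eq:norm},
\[
\|y-y'\|_1\le4M^2\zeta\,\frac{W-N'}{W}<1-\frac{N'}W\le1-y_i\qquad\text{for all }i\notin A.
\]
A point in the first player's interval for arm $i$ and a point in the second player's interval for arm $i$ are thus at distance at most $y_i+\|y-y'\|_1<1$. The sampling points of different seats are at distance at least $1$. This proves the claim.

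\emph{The explorer.} The claim settles all cases except that of an explorer of level $0$. Then the other player has level at most $1$, and they agree on $\pi_0$ and $\pi_1$. If the explorer is not sure, she uses $\pi_1$, which is compatible with both. If she is sure, the other player has level $0$ by \eqref{eq:stab}, and $\pi_0[S]$ is compatible with $\pi_0$.
\end{proof}

Fix a player. Let $\bar S$ be the set of arms in the matching that she uses, and let $E$ be the event that she is the explorer and is sure. Define
\begin{equation}\label{eq:xt}
\tilde x_i=\frac{(1-\alpha)x_i+\alpha w_i-\P(E^c,\ i\in\bar S)}{\P(E)} .
\end{equation}
The probabilities are over the shared randomness of this turn, with her state fixed. Her behavior outside $E$ does not involve $\tilde x$, so $\tilde x$ is a function of her state and $w$ alone.

\begin{lem}[Exact Sampling]\label{lem:exact}
For every state and every $w\in\mathcal X$, we have $\P(E)>0$ and $\tilde x\in\mathcal X$, and the player picks arm $i$ with probability $((1-\alpha)x_i+\alpha w_i)/N$.
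\end{lem}

\begin{proof}
Let $E_1\subseteq E^c$ be the event that the rule tells her to use $\pi_\ell$ for some $\ell\ge1$. We first prove that
\begin{equation}\label{eq:dom}
\P(E_1,\ i\in\bar S)\le\alpha x_i,\qquad \P(E_1,\ i\notin\bar S)\le\alpha(1-x_i).
\end{equation}
Let $U_j=\{m_j<J+2\}$. Each margin is the distance from a uniform variable to at most $M$ points that are independent of it, so $\P(U_j)\le2M(J+2)e_j$ for every decision $j$. If she uses $\pi_\ell$ with $\ell\ge1$, then either \eqref{eq:level} fails at $\ell-1$, or $\ell=1$ and she is not sure. In both cases $U_j$ occurs for some $j\ge\ell-1$. In particular, $\ell>L+1$ implies $U_{J-1}$.

Let $U$ be the event that $\pi_L$ or $\pi_{L+1}$ contains an arm with $d_i\ge D$. Since $\beta_{L+1}\ge2\log T$, such an arm has $y_i\le T^{-2}$. Thus $\P(U)\le2M/T^2\le2Me_{J-1}$.

Outside $U$, for $1\le\ell\le L+1$, the matching $\pi_\ell$ contains every arm with $c_i>4D_{\ell-1}$ and no arm with $c_i<-4D_{\ell-1}$. So if it contains arm $i$, then $d_i\le4D_{\ell-1}$. If it omits arm $i$, then $s_i\le8D_{\ell-1}$. Indeed, when $s_i>0$, a matching that omits $i$ must contain an arm of value at most $z_{(N+1)}$.

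Put $h=d_i$ for the first inequality in \eqref{eq:dom}, and $h=s_i$ for the second. In either case the probability is at most
\[
\P(U)+\P(U_{J-1})+\sum_{j\le L:\ 8D_j\ge h}\P(U_j)
\underset{(a)}{\le}\frac{CMJL\varepsilon}{1+h/\tau}
\underset{(b)}{\le}\frac{\alpha}{M+2+h/\tau}.
\]
In (a) we used $T\ge(\tau+h)/3$, and $D_j\ge(\tau+h)/9$ for every term of the sum. In (b) we used $MJL\le CM^3\log^2T$ and $\varepsilon=(K_0M\log T)^{-5}$. Now \eqref{eq:dom} follows from \eqref{eq:tails}.

Outside $E\cup E_1$, she is not the explorer and $\bar S=S_0$. The choice of the explorer is independent of $S_0$, and $1-1/N=1-2\alpha$. Hence
\[
\P(E^c,\ i\in\bar S)\le(1-\alpha)x_i,\qquad \P(E^c,\ i\notin\bar S)\le(1-\alpha)(1-x_i).
\]
Adding these inequalities gives $\P(E)\ge\alpha$. The first gives $\tilde x_i\ge0$. The second gives $\tilde x_i\le1$, because
\[
\P(E)(1-\tilde x_i)=(1-\alpha)(1-x_i)+\alpha(1-w_i)-\P(E^c,\ i\notin\bar S).
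\]
Since $|\bar S|=N$, also $\sum_i\tilde x_i=N$. By \eqref{eq:xt}, $\P(i\in\bar S)=(1-\alpha)x_i+\alpha w_i$. Her seat is uniform and independent of the matching that she uses, which completes the proof.
\end{proof}

\section{Lower Bound}\label{sec:lower}

We now prove Theorem \ref{thm:lower}. The notation of this section is independent of Sections \ref{sec:alg}--\ref{sec:match}. We show that low regret prevents a good arm from changing its owner as the environment is deformed, and then deform the environment around a loop that forces such a change.

Collisions are undetectable, and the rewards are Bernoulli, independent across players, arms and turns. The $N-2$ arms of $H=\{4,\dots,N+1\}$ have mean $3/4$, and the arms above $N+1$ have mean $1/4$. For an ordering $(i,j,k)$ of $\{1,2,3\}$, consider the environments
\begin{equation}\label{eq:family}
\mu_i(t)=\tfrac12+v,\qquad \mu_j(t)=\tfrac12,\qquad \mu_k(t)=\tfrac12-b(t),
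\end{equation}
where $0\le b(t)\le1/4$ and $0\le v\le\Delta:=T^{-1/8}\log^{5/8}T$. For large $T$ we have $\Delta\le1/4$. Let $P_k$ be the environment with $v=0$ and $b\equiv1/4$, and let $Q_i$ be the one with $v=\Delta$ and $b\equiv0$. Each depends only on its index. Suppose, for a contradiction, that an algorithm has $\E R_\Sigma(T)\le\bar R$ in all environments \eqref{eq:family}.

The set $S^*=H\cup\{i,j\}$ is optimal in every turn. Call an arm \emph{served} if exactly one player picks it. At most $N$ arms are served, and arms outside $S^*$ have mean at most $\mu_k(t)$. So, given the actions, the expected regret of turn $t$ is at least
\begin{equation}\label{eq:served}
\sum_{m\in S^*\text{ not served}}\big(\mu_m(t)-\mu_k(t)\big).
\end{equation}
In particular, it is at least $b(t)$ if any player picks an arm outside $S^*$.

Let $\omega$ consist of all the shared and private randomness, together with an independent uniform turn $t_0$. Given $\omega$ and the environment, the trajectories of the players are independent. Let $n(\omega)$ be any player chosen as a function of $\omega$ alone, and let $a=a_{n(\omega)}(t_0)$ be her arm in turn $t_0$.

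\begin{lem}[Owners Persist]\label{lem:owner}
If $c_0$ is small enough and $T$ is large enough, then for every ordering $(i,j,k)$ and every $G\subseteq H\cup\{i\}$,
\[
\big|\P_{P_k}(a\in G)-\P_{P_j}(a\in G)\big|\le1/10.
\]
\end{lem}

\begin{proof}
Let $Y=\one\{a\in G\}$. By symmetry between $j$ and $k$, it suffices to prove
\begin{equation}\label{eq:goal}
|\E_{P_k}Y-\E_{Q_i}Y|\le Cc_0+2/T.
\end{equation}

\emph{Low regret makes $Y$ nearly a function of $\omega$.} Fix an environment \eqref{eq:family}. Let $q=\min\{\P(Y=0\mid\omega),\P(Y=1\mid\omega)\}$ and $p_m=\P(a=m\mid\omega)$. Then $q\le\sum_{m\in G}\min\{p_m,1-p_m\}$, as one sees by separating the case where some $m\in G$ has $p_m>1/2$. Given the actions of the other players, at most one value of $\one\{a=m\}$ makes arm $m$ served. By independence, given $\omega$, arm $m$ is not served in turn $t_0$ with probability at least $\min\{p_m,1-p_m\}$. Thus \eqref{eq:served} gives
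\begin{equation}\label{eq:q}
\E q\le\frac{\bar R}{T\,(v+\min_tb(t))}.
\end{equation}

Suppose that, given $\omega$, $Z$ is a sum of martingale differences bounded by $h$, which vanish outside a predictable set of at most $n_0$ turns. Then $Z$ has conditional mean zero, and Azuma's inequality gives $\P(|Z|>y\mid\omega)\le2e^{-y^2/(2n_0h^2)}$. Subtract from $Y$ its more likely value, and truncate $|Z|$ at $2h\sqrt{n_0\log T}$. This yields
\begin{equation}\label{eq:cov}
\big|\E[YZ\mid\omega]\big|\le2h\sqrt{n_0\log T}\,(q+T^{-2}).
\end{equation}

\emph{Raising arm $i$.} Start at $P_k$ and increase $v$ from $0$ to $\Delta$, keeping $b\equiv1/4$. We have $\frac{d}{dv}\E Y=\E[YZ]$, where $Z$ is the derivative of the log-likelihood of the observations of player $n(\omega)$. It is a sum of $T$ martingale differences bounded by $4$. By \eqref{eq:q} and \eqref{eq:cov}, the total change in $\E Y$ is at most
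\[
C\Delta\sqrt{T\log T}\,\bar R/T=Cc_0.
\]

\emph{Raising arm $k$.} Now keep $v=\Delta$. Let $2^d$ be the least power of two that is at least $T$. For each dyadic interval $I\subseteq\{1,\dots,2^d\}$, draw an independent $\xi_I$ uniformly from $[-\frac1{d+1},\frac1{d+1}]$. With $\phi(u)=1/(1+e^{-u})$, let
\[
b(t)=\tfrac14\phi(u_t),\qquad u_t=u+\sum_{I\ni t}\xi_I,\qquad -2\log T\le u\le2\log T.
\]
For each fixed $u$ and $\xi$ this is an environment \eqref{eq:family}. Since $|u_t-u|\le1$ and $0<\phi'\le\phi$, the ratio $\phi(u_t)/\phi(u)$ lies in $[1/e,e]$.

Let $f(u)$ be the expectation of $Y$, averaged also over $\xi$. At the two ends of the range of $u$, every $b(t)$ is within $T^{-2}$ of $0$ or of $1/4$, respectively. By coupling the $T$ observations of player $n(\omega)$, the two end values of $f$ are within $1/T$ of $\E_{Q_i}Y$ and of the value reached in the previous step. It remains to show that $\int|f'|\le Cc_0$.

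Let $Z_t$ be the derivative, with respect to $u_t$, of the log-likelihood of her observation in turn $t$, and put $Z_t=0$ for $t>T$. Given $\omega$ and $\xi$, these are martingale differences. They vanish unless she picks arm $k$, and $|Z_t|\le e\phi(u)$. Let $\sigma$ be the turn in which she picks arm $k$ for the $n_0$-th time, or $\infty$ if she never does, where
\[
n_0=\left\lceil\frac{\bar R\log^3T}{c_0\,\phi(u)}\right\rceil.
\]
Each such pick costs at least $\phi(u)/(4e)$, so Markov's inequality gives $\P(\sigma\le T)\le Cc_0/\log^3T$. Write
\begin{equation}\label{eq:split}
f'(u)=\E\Big[Y\sum_{t\le\sigma}Z_t\Big]+\E\Big[Y\sum_{t>\sigma}Z_t\Big].
\end{equation}
By \eqref{eq:q} and \eqref{eq:cov}, applied for each $\xi$, the first term has absolute value at most
\[
C\phi(u)\sqrt{n_0\log T}\,\frac{\bar R}{T(\Delta+\phi(u))}
\le\frac{C\bar R^{3/2}\log^2T}{\sqrt{c_0}\,T}\cdot\frac{\sqrt{\phi(u)}}{\Delta+\phi(u)}.
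\]
The integral of the last fraction over the range of $u$ is at most $C(\Delta^{-1/2}+\log T)\le C\Delta^{-1/2}$. Since $\bar R^{3/2}\log^2T/(T\sqrt\Delta)=c_0^{3/2}$, the first term contributes at most $Cc_0$.

For the second term, let $I$ range over the right halves of dyadic intervals, and let $I^-$ be the corresponding left half. For finite $\sigma$, the set $\{\sigma+1,\dots,2^d\}$ is the disjoint union of those $I$ with $\sigma\in I^-$. Also, $\sum_{t\in I}Z_t$ is the derivative of the log-likelihood with respect to $\xi_I$. Therefore
\[
\E\Big[Y\sum_{t>\sigma}Z_t\Big]=\sum_I\E\Big[\frac{\partial}{\partial\xi_I}\,\P\big(Y=1,\ \sigma\in I^-\mid\omega,\xi\big)\Big].
\]
The probability being differentiated lies between $0$ and $\P(\sigma\in I^-\mid\omega,\xi)$. This upper bound does not depend on $\xi_I$, because $I^-$ precedes $I$. Integrating first over $\xi_I$, whose density is $(d+1)/2$, bounds the absolute value of the summand by $\frac{d+1}2\P(\sigma\in I^-)$. Each turn lies in at most $d$ left halves. So the second term of \eqref{eq:split} has absolute value at most
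\[
\tfrac12d(d+1)\,\P(\sigma\le T)\le Cc_0/\log T.
\]
Its integral over the range of $u$ is at most $Cc_0$, which proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
(a) Let $n(\omega)$ be the player who, given $\omega$, is most likely to pick arm $1$ in turn $t_0$ under $P_3$. Under this conditional law, let $o_n$ be the probability that player $n$ is alone on arm $1$, and let $\chi_m$ be the probability that exactly $m$ players pick it. Independence gives $\sum_{n<n'}o_no_{n'}=\chi_0\chi_2$. Hence
\[
\max_no_n\ge\sum_no_n^2=\chi_1^2-2\chi_0\chi_2\ge\chi_1^2-\tfrac12(1-\chi_1)^2\ge1-2(1-\chi_1).
\]
By \eqref{eq:served}, $\E(1-\chi_1)\le4\bar R/T$. So $\P_{P_3}(a=1)\ge0.9$ for large $T$.

We apply Lemma \ref{lem:owner} three times. With $i=1$ it gives $\P_{P_2}(a=1)\ge0.8$, and hence $\P_{P_2}(a\in H\cup\{3\})\le0.2$. With $i=3$ it then gives $\P_{P_1}(a\in H\cup\{3\})\le0.3$. By \eqref{eq:served}, $\P_{P_1}(a\notin H\cup\{2,3\})\le4\bar R/T\le0.1$, so $\P_{P_1}(a=2)\ge0.6$. With $i=2$ we finally get $\P_{P_3}(a=2)\ge0.5$. This contradicts $\P_{P_3}(a=1)\ge0.9$.

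(b) Run the given algorithm with undetectable collisions, always reporting that no collision occurred, and take the environment provided by (a). Compare this with the true run on one random binary sequence, common to all players, that has independent entries with the same means. Until the first collision, the players observe distinct independent rewards in both runs. So the runs can be coupled to coincide unless a collision occurs, and their expected total utilities differ by at most $p_{\rm c}NT$. The best set for the realized sequence earns at least as much as $S^*$. Averaging over the sequence proves the claim.
\end{proof}

\section{Conclusions and Future Work}\label{sec:conc}

We determined the cost of having no communication in adversarial multi-player bandits with shared randomness. The minimax regret is $\widetilde\Theta(T^{5/8})$, compared with $\widetilde\Theta(\sqrt T)$ for stationary rewards, and with $\widetilde\Theta(\sqrt T)$ against an oblivious adversary when collisions may carry messages. The exponent does not depend on the number of players, and neither max-min fairness nor an adaptive adversary increases it.

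Our two bounds match in $T$ up to logarithms, but not in $M$ and $N$. We did not optimize the factor $(M\log T)^8$ or the cost of computing the probabilities in \eqref{eq:xt}, and the algorithm is not meant for practical horizons. Finding the right dependence on $M$ and $N$ is open.

Theorem \ref{thm:lower} remains informative until the probability of a collision reaches about $T^{-3/8}$. It would be interesting to know how the regret falls from $T^{5/8}$ to $\sqrt T$ as more collisions are allowed, and how few of them suffice.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

If $T^{3/8}<\Lambda^8$, there are no collisions and $R(T)\le T\le\Lambda^8T^{5/8}$. Otherwise, consider the run with undetectable collisions, on the event $\mathcal G$ of Lemma \ref{lem:est}. By Lemmas \ref{lem:agree} and \ref{lem:safe}, no collision occurs. A run with any other collision feedback can be coupled with this one until the first collision, so on $\mathcal G$ the two runs are identical.

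Fix a player, and write $z=z(T+1)$ and $\tau=\tau(T+1)$. By the definition of $\hat r$, her total utility is
\begin{equation}\label{eq:util}
\sum_t\langle p(t),\hat r(t)\rangle=\frac{1-\alpha}N\sum_t\langle x(t),\hat r(t)\rangle+\frac\alpha N\sum_t\langle w(t),\hat r(t)\rangle .
\end{equation}
Let $F(y)$ be the sum of the $N$ largest entries of $y$. The largest estimated reward of a schedule is $F(z)+\Gamma$, where
\[
\Gamma=\max_{1\le u\le t\le T+1}\Big\{F(z(u))+F\big(z(t)-z(u)\big)+F\big(z-z(t)\big)\Big\}-F(z)\ge0 .
\]

\paragraph{A high temperature implies a large $\Gamma$.} Let $u\le t$. The best set of $N$ arms that contains $i$ has value $F(z(t))-d_i(t)$ at time $t$. The same set has value at most $F(z(u))-d_i(u)$ at time $u$. Since $F$ is subadditive,
\[
d_i(u)-d_i(t)\le F(z(u))+F\big(z(t)-z(u)\big)-F(z(t))\le\Gamma .
\]
Thus $\rho_i(t)^2\le1+(d_i(t)+\Gamma)/B$. If $d_i(t)/B\ge\rho_i(t)^2/2$, the ratio in the definition of the temperature is at most $2$. Otherwise, it is at most $\rho_i(t)\le\sqrt{2+2\Gamma/B}$. Therefore
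\begin{equation}\label{eq:tau}
\tau\le2B+\sqrt{2B\Gamma}.
\end{equation}

\paragraph{The reward of $x$.} Let $\psi(v)=v_+-\log(1+|v|/2)$, so that $\psi'=g$. For a state $(y,\vartheta)$ define
\[
\Phi(y,\vartheta)=\min_\lambda\Big\{N\lambda+\vartheta\sum_i\psi\big((y_i-\lambda)/\vartheta\big)\Big\}.
\]
The minimizer is the $\lambda$ of \eqref{eq:x}, and $\nabla_y\Phi$ is the allocation of the state. Each term $\vartheta\psi((y_i-\lambda)/\vartheta)$ is nonincreasing in $\vartheta$, and hence so is $\Phi$. By Lemma \ref{lem:alloc}, the minimizer satisfies $|y_i-\lambda|/\vartheta\le M+2T/B\le T$. Since $F(y)=\min_\lambda\{N\lambda+\sum_i(y_i-\lambda)_+\}$, we get
\[
F(y)-\Lambda\vartheta\le\Phi(y,\vartheta)\le F(y).
\]
In turn $t$, one coordinate $i$ of the estimate increases, by $\hat r_i(t)\le2N/x_i(t)$. Make this increase continuously, at temperature $\tau(t)$. Along the way $\lambda$ does not decrease, and $g'\le g^2$, so $1/x_i$ decreases at rate at most $1/\tau(t)\le1/B$. Hence $x_i$ stays below $x_i(t)/(1-2N/B)\le(1+4N/B)x_i(t)$. Since the temperature is nondecreasing,
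\[
\Phi\big(z(t+1),\tau(t+1)\big)-\Phi\big(z(t),\tau(t)\big)\le\langle x(t),\hat r(t)\rangle+8N^2/B .
\]
Summing over $t$, and using $\Phi(0,\tau(1))\le0$ and $8N^2T/B\le B\le\tau$, gives
\begin{equation}\label{eq:rx}
\sum_t\langle x(t),\hat r(t)\rangle\ge F(z)-2\Lambda\tau .
\end{equation}

\paragraph{The reward of $w$.} There are at most $2^{3M}T^2\le e^\Lambda$ schedules. The vector $\hat r(t)$ has at most one nonzero entry, which is at most $12M^2T/B\le B$ by \eqref{eq:p}. Since $e^y\le1+y+y^2$ on $[0,1]$, the logarithm of the total weight of the schedules grows in turn $t$ by at most $\langle w(t),\hat r(t)\rangle/B+\sum_iw_i(t)\hat r_i(t)^2/B^2$. Comparing the final total with the weight of the best schedule gives
\begin{equation}\label{eq:rw}
\sum_t\langle w(t),\hat r(t)\rangle\ge F(z)+\Gamma-\Lambda B-\frac1B\sum_{t,i}w_i(t)\hat r_i(t)^2\underset{(a)}{\ge}F(z)+\Gamma-2\Lambda\tau ,
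\end{equation}
where (a) uses $w_i(t)\hat r_i(t)\le N/\alpha=2N^2$, $\sum_{t,i}\hat r_i(t)\le2MT$ and $4M^3T/B\le B$.

\paragraph{The benchmark.} The definition of the temperature gives $B\rho_i\le\frac32\tau+\frac12d_i$ at time $T+1$, as in \eqref{eq:rho}. So on $\mathcal G$,
\[
\sum_t\mu_i(t)\le z_i+d_i+\tau=\max\{z_i,z_{(N)}\}+\tau .
\]
Summing over the optimal set gives $N\gamma^*\le F(z)+N\tau$.

We conclude that
\[
\gamma^*-\sum_t\upsilon_n(t)
\underset{(a)}{\le}\frac{3\Lambda\tau-\alpha\Gamma}{N}
\underset{(b)}{\le}\frac1N\Big(6\Lambda B+3\Lambda\sqrt{2B\Gamma}-\frac\Gamma{2N}\Big)
\underset{(c)}{\le}\frac{6\Lambda B}N+9\Lambda^2B\le10\Lambda^8T^{5/8},
\]
where (a) combines the bound on $\gamma^*$ with \eqref{eq:util}, \eqref{eq:rx}, \eqref{eq:rw} and $N\le\Lambda$, (b) is \eqref{eq:tau}, and (c) maximizes over $\Gamma\ge0$. On $\mathcal G$ this holds for all players simultaneously. \qed

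\end{document}
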